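# The sharp length threshold for the subpacketization of Reed–Solomon codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Qiu, Xia and Fu proved that the minimum subpacketization of an $(n,k)$ Reed–Solomon code with cut-set-optimal repair from any $d$ helpers is $sG_s(n)$ for $n$ up to about $d^2/4$. Here $s=d+1-k$, and $G_s(n)$ is the least product of $n$ pairwise coprime integers that are at least $s$. For large $d$, Li extended this to $n\le(1-\varepsilon)d^2$. We prove the formula for all $n\le d^2+d+1$ when $d$ is large. This range is best possible whenever a projective plane of order $d$ exists. For $k=d-1$ we obtain exact values beyond the threshold, and show that the formula fails at length $d^2+d+2$ if and only if such a plane exists. We also give a combinatorial formula valid at every length when $d\ge6$, $s\ge3$ and $q\ge n$. The main tool is a stability version of the Hu–Zhang covering inequality.

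## 1. Introduction

Throughout, $q$ is a prime power, $3\le k<d<n$, and
$$s=d+1-k,\qquad N=d^2+d+1.$$
An $(n,k)$ Reed–Solomon (RS) code over $\mathbb F_{q^\ell}$ has *optimal repair* if every coordinate can be recovered from every set of $d$ others by an $\mathbb F_q$-linear scheme that downloads $d\ell/s$ symbols of $\mathbb F_q$. This is the cut-set bound. Tamo, Ye and Barg [7] showed that such codes exist. Let $\ell_{\min}(n,k,d;q)$ be the least possible $\ell$.

Let $p_i$ be the $i$-th prime and $p_i^\#=p_1\cdots p_i$. Let $G_s(n)$ be the least product of $n$ pairwise coprime integers, each at least $s$. Thus $G_s(n)\ge G_2(n)=p_n^\#$.

A tuple of positive integers $(a_1,\dots,a_n)$ is *feasible* if adjoining any entry to any $d$ others multiplies their least common multiple by at least $s$. Let $\Delta_s(n,d)$ be the least value of $\operatorname{lcm}(a_1,\dots,a_n)$ over feasible tuples.

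### Previous results

Fang, Qiu, Xia and Fu [1], building on [8], proved
$$\ell_{\min}(n,k,d;q)\le s\Delta_s(n,d)\le sG_s(n).\tag{1}$$
Their main theorem gives equality throughout when $4(n+1)\le d(d+2)$. They conjectured that the first inequality is always an equality.

Li [2] independently proved equality for $n\le2d-2$. In a later version, Li used the inequality behind Hu and Zhang's proof [3] of the strong Erdős–Frankl–Füredi conjecture. For fixed $\varepsilon>0$ and $d\ge d_0(\varepsilon)$, Li showed that $\ell_{\min}=sG_s(n)$ holds for $n\le(1-\varepsilon)d^2$ and fails for $n\ge(1+\varepsilon)d^2$. To our knowledge this is the best previous result. It locates the threshold to within $o(d^2)$.

### New results

In the next two theorems, $d_0$ is an absolute constant.

**Theorem 1.**

(a) If $d\ge d_0$ and $n\le d^2+d+1$, then for all $k$ and $q$,
$$\ell_{\min}(n,k,d;q)=s\Delta_s(n,d)=sG_s(n).$$

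(b) If a projective plane of order $d$ exists and $n\ge d^2+d+2$, then $\ell_{\min}(n,k,d;q)<sG_s(n)$.

Hence, for every prime power $d\ge d_0$, the formula $\ell_{\min}=sG_s(n)$ holds **if and only if** $n\le d^2+d+1$.

**Theorem 2.** Let $d\ge d_0$ and $k=d-1$, so that $s=2$.

(a) For $1\le j\le d/\log d$,
$$\ell_{\min}(N+j,k,d;q)\ge2\,p_N^\#\,p_j^\#,$$
with equality if and only if a projective plane of order $d$ exists. In that case the value also equals $2\Delta_2(N+j,d)$.

(b) If no projective plane of order $d$ exists, then $\ell_{\min}(N+1,k,d;q)=2p_{N+1}^\#$.

Part (a) proves the conjecture of [1] in a range where $\Delta_s<G_s$. Part (b) applies, for example, to all large $d\equiv6\pmod 8$, by the Bruck–Ryser theorem [9].

For the last result, call a symmetric map $\delta:[n]^2\to\mathbb Z_{>0}$ a *divisibility ultrametric* if $\delta(i,i)=1$ and $\delta(i,l)\mid\operatorname{lcm}(\delta(i,j),\delta(j,l))$ for all $i,j,l$. Put $\delta(Y)=\operatorname{lcm}(\delta(i,j):i,j\in Y)$. Let $\Gamma_s(n,d)$ be the least $\delta([n])$ subject to
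$$\delta(H\cup\{i\})\ge s\,\delta(H)\qquad(|H|=d,\ i\notin H).$$

**Theorem 3.** If $d\ge6$ and $s\ge3$, then $\ell_{\min}(n,k,d;q)\ge s\Gamma_s(n,d)$ for every $n$ and $q$. Equality holds if $q\ge n$.

In this range, the conjecture of [1] becomes the purely combinatorial statement $\Gamma_s=\Delta_s$. We do not settle the conjecture in general. We also do not compute $d_0$; our proof would give a very large value.

### Outline

Suppose a code beats $sG_s(n)$. We attach to each evaluation point a set of primes that is hard to cover using other points. A stable covering inequality shows that these sets resemble the lines of a projective plane. A count of owned pairs, in the tradition of [4, 5, 6], then produces $d+1$ concurrent lines. These lines already use $d^2+d+1$ primes.

## 2. Known facts and the construction

Write $Y+x$ and $Y-x$ for adding and removing an element. Let $\Omega$ be the evaluation set of an RS code. For $Y\subseteq\Omega$, let $\mu(Y)$ be the degree over $\mathbb F_q$ of the field generated by the cross-ratios of $Y$. Thus $\mu(Y)=1$ if $|Y|\le3$, and $\mu(Y)\mid\mu(Y')$ if $Y\subseteq Y'$. Put $M=\mu(\Omega)$.

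We use the following facts from [1].

- **(F1)** [Lemma 4] If $|A\cap B|\ge3$, then $\mu(A\cup B)=\operatorname{lcm}(\mu(A),\mu(B))$.
- **(F2)** [Proposition 3] If the code over $\mathbb F_{q^\ell}$ has optimal repair, then $sM\mid\ell$. Moreover, $\mu(H+x)\ge s\mu(H)$ whenever $|H|=d$ and $x\notin H$.
- **(F3)** [Lemma 6] The integers $g_x=M/\mu(\Omega-x)$ are pairwise coprime. With $M_0=\gcd_x\mu(\Omega-x)$, we have $M=M_0\prod_xg_x$.
- **(F4)** [Lemma 9] $G_s(n)\le G_s(n-b)\,p_{n+\pi(s-1)}^{\,b}$ for $0\le b\le n$.
- **(F5)** [Proof of Theorem 6] Suppose $\Omega\subseteq\mathbb F_{q^b}$, $|H|=d$, and $x$ has degree at least $s$ over $\mathbb F_q(H)$. Then the code over $\mathbb F_{q^{sb}}$ repairs $x$ from $H$ at the cut-set bound.

We also use Chebyshev's estimates. There are $O(x/\log x)$ prime powers below $x$, and
$$\log p_i=\log i+\log\log i+O(1),\qquad \log p_i^\#=i(\log i+\log\log i+O(1)).$$

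**The construction.** Suppose a projective plane of order $d$ exists. Let $j\le N\le n-j$, and let $b_1,\dots,b_{n-j}\ge s$ be pairwise coprime. Label the points of the plane by $b_1,\dots,b_N$. Form an $n$-tuple from

- the $N$ products of the labels along the lines;
- the numbers $b_{N+1},\dots,b_{n-j}$;
- the squares $b_1^2,\dots,b_j^2$.

A line has $d+1$ labels, and any other entry involves at most one of them. So any $d$ other entries miss one of its labels. An entry $b_i$ or $b_i^2$ of the last two kinds multiplies the lcm of any other entries by at least $b_i$. The tuple is therefore feasible, and
$$\Delta_s(n,d)\le(b_1\cdots b_j)(b_1\cdots b_{n-j}).\tag{2}$$

**Proof of Theorem 1(b).** Let $b_1<\dots<b_n$ attain $G_s(n)$, and take $j=1$ in (2). Then $\Delta_s(n,d)\le G_s(n)b_1/b_n<G_s(n)$. Now apply (1). ∎

## 3. A stable covering inequality

A *down-set* on a finite set $U$ is a family of subsets that contains all singletons and is closed under taking subsets. Its *graph* has the two-element members as edges. For $W\subseteq U$, let $\kappa(W)$ be the least number of members covering $W$, and let $\nu(W)$ be the largest size of an independent subset of $W$. Define $V(W)\ge0$ by
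$$V(W)^2=\min\sum_{y\in W}\frac1{\Pr(y\in S)},$$
where the minimum is over all distributions of a random member $S$.

Call $W$ *critical* if $\kappa(W-y)<\kappa(W)$ for every $y\in W$. If $\kappa(U)\ge h$, then some critical $W$ has $\kappa(W)=h$. Both $\kappa$ and $\nu$ are additive over connected components. In particular, the components of a critical set are critical.

**Stehlík's theorem** (as stated in [3, Lemma 2.1] and [4, Lemma 2.2]). *If $W$ is critical and connected, then $|W|\ge2\kappa(W)-1$.*

Hu and Zhang [3, Lemma 2.2] proved that $V\ge\kappa$. We follow their reduction to the connected critical case. We then gain an extra term by reweighting an optimal distribution.

**Lemma 4.** With $c=1/400$, every down-set satisfies
$$V(U)\ge\kappa(U)+c\,(\kappa(U)-\nu(U)).$$

*Proof.* Take a counterexample with $\omega=|U|$ minimal. Write $V,\kappa,\nu$ for its parameters and put $\tau=(1+c)\kappa-c\nu$, so that $V<\tau$.

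Since $V$ and $\nu$ are monotone, $U$ is critical. Suppose $U$ splits into nonempty parts $U_1,U_2$ with no edges between them. Let an optimal $S$ meet $U_i$ with probability $\alpha_i$. Then $\alpha_1+\alpha_2\le1$, and conditioning gives
$$V^2\ge \frac{V(U_1)^2}{\alpha_1}+\frac{V(U_2)^2}{\alpha_2}\ge(V(U_1)+V(U_2))^2\ge\tau^2.$$
So $U$ is connected, and $\omega\ge2\kappa-1$.

We have $\kappa\ge2$ because $V\ge1$. Also $\nu\le\kappa-1$, since an independent set of size $\kappa$ would be all of $U$ by criticality. Hence $\tau':=\tau-1-c\ge1$.

Let $S$ be optimal, and put $\rho_y=\Pr(y\in S)$ and $z_y=(V\rho_y)^{-2}$. Write $z(W)=\sum_{y\in W}z_y$. By the first-order optimality condition, $z(S)$ is constant on the support of $S$. Its mean is $\sum_y\rho_yz_y=1$, so $z(S)=1$ almost surely.

We claim that for every nonempty $W\subseteq U$,
$$V(W)\le V\cdot\mathbb E\sqrt{z(S\cap W)}.\tag{3}$$
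Put $\phi=\sqrt{z(S\cap W)}$ and reweight the distribution by $\phi/\mathbb E\phi$. By Cauchy–Schwarz, the new probability $\rho'_y$ of $y\in W$ satisfies
$$\frac1{\rho'_y}=\frac{\mathbb E\phi}{\mathbb E[\phi\,;\,y\in S]}\le(\mathbb E\phi)\,V^2z_y\,\mathbb E[\phi^{-1};\,y\in S].$$
Summing over $y\in W$ gives (3).

Let $S'$ be an independent copy of $S$, and put $Y=z(S\setminus S')=1-z(S\cap S')$. By minimality, $V(U\setminus S')\ge\tau'$. So (3) gives $\tau'\le V\,\mathbb E\sqrt Y$. Also
$$\mathbb EY=\sum_yz_y\rho_y(1-\rho_y)=1-\omega/V^2.$$
Let $(K_{yy'})$ be the covariance matrix of the indicators of the events $y\in S$. Then
$$\operatorname{Var}Y=2\sum_{y,y'}z_y\rho_y\,z_{y'}\rho_{y'}K_{yy'}+\sum_{y,y'}z_yz_{y'}K_{yy'}^2
\ge\sum_y\bigl(z_y\rho_y(1-\rho_y)\bigr)^2\ge\frac{(\mathbb EY)^2}{\omega},$$
where the first sum is nonnegative because $K$ is positive semidefinite.

Squaring is $2$-Lipschitz on $[0,1]$, so $\operatorname{Var}\sqrt Y\ge\frac14\operatorname{Var}Y$. Therefore
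$$\tau'^2\le V^2\bigl(\mathbb EY-\operatorname{Var}\sqrt Y\bigr)\le V^2-\omega-\frac{(V^2-\omega)^2}{4\omega V^2}.$$
In particular $V^2-\omega\ge\tau'^2$. Using $V<\tau$, we obtain
$$\omega+\frac{\tau'^4}{4\omega\tau^2}<\tau^2-\tau'^2\le(1+c)^2(2\kappa-1)\le(1+c)^2\omega.$$
Since $\tau'\ge1$, we have $\tau\le2.1\tau'$ and $\omega<\tau^2-\tau'^2\le3.1\tau'$. Hence
$$2c+c^2>\frac{\tau'^4}{4\omega^2\tau^2}>\frac1{170},$$
which is false. ∎

Fix $C=401\cdot10^4$.

**Lemma 5.** Let $h$ be an integer with $1\le h\le\kappa(U)$, and let $S_1,\dots,S_b$ be a list of members, with repetition allowed. Put
$$a(y)=1+\#\{i:y\in S_i\},\qquad a(y,y')=1+\#\{i:y,y'\in S_i\},$$
$$D=\frac{b+h}h,\qquad\sigma=\sum_{y\in U}\frac1{a(y)}-\frac hD.$$

(a) We have $\sigma\ge0$. Moreover, there is an independent set $Q$ with
$$|a(y)-D|\le \frac D{100}\ \ (y\in Q),\qquad\sum_{y\notin Q}\frac1{a(y)}\le C\sigma,\qquad0.99(h-CD\sigma)\le|Q|\le h.$$

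(b) Summing over ordered pairs, $\sum_{y\ne y'}1/a(y,y')\ge h(h-1)-b$.

*Proof.* Choose a critical $W$ with $\kappa(W)=h$, and put $\nu=\nu(W)$.

(a) Append a minimum cover of $W$ to the list and choose a uniformly random entry. Lemma 4 gives
$$h^2+2ch(h-\nu)\le V(W)^2\le h^2+hD\sigma.$$
So $0\le h-\nu\le200D\sigma$.

Let $Q_0\subseteq W$ be independent of size $\nu$. Then $\sum_{y\in Q_0}a(y)\le b+\nu\le hD$. The identity $1/a=2/D-a/D^2+(1-a/D)^2/a$ now gives
$$\sum_{y\notin Q_0}\frac1{a(y)}+\sum_{y\in Q_0}\frac{(1-a(y)/D)^2}{a(y)}\le\sigma+\frac{2(h-\nu)}D\le401\sigma.$$
Take $Q=\{y\in Q_0:|a(y)-D|\le D/100\}$. The bound on the sum outside $Q$ follows. So does
$$\frac{|Q|}{0.99D}\ge\sum_{y\in Q}\frac1{a(y)}\ge \frac hD-C\sigma.$$

(b) We may assume $h\ge2$. For $y\in W$, apply the inequality $\sigma\ge0$ to $W-y$ and the $a(y)-1$ entries containing $y$. This gives
$$\sum_{y'\ne y}\frac1{a(y,y')}\ge\frac{(h-1)^2}{a(y)+h-2}.$$
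Next append $h-1$ copies of a minimum cover of $W$ to the original list. Since $V(W)\ge h$,
$$\sum_{y\in W}\frac1{a(y)+h-2}\ge\frac{h^2}{b+h(h-1)}.$$
So the sum in (b) is at least $h^2(h-1)^2/(b+h(h-1))\ge h(h-1)-b$. ∎

## 4. From codes to down-sets

Fix a code with optimal repair. For a prime power $P\mid M$, a *$P$-circle* is a maximal set $A\subseteq\Omega$ with $P\nmid\mu(A)$. By (F1), a $P$-circle contains every set $Y$ with $P\nmid\mu(Y)$ that meets it in at least three points. In particular, any three points lie in exactly one $P$-circle.

Call a circle *major* if it has more than $n/2+1$ points, and *minor* otherwise. Two major circles share at least three points. So there is at most one major $P$-circle, which we denote by $A_P$. Also $A_P\subseteq A_{P'}$ whenever $P\mid P'$ and both exist.

Write $M_0=\prod_{p\in\mathcal P}p^{e_p}$ with all $e_p\ge1$. For $p\in\mathcal P$, the *height* $h_p(x)$ is the largest $e\in[1,e_p]$ such that $A_{p^e}$ exists and omits $x$. It is $0$ if there is no such $e$. Put
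$$F_x=\{p\in\mathcal P:h_p(x)>0\}.$$

For fixed $x$, say that $z\ne x$ *covers* $p\in F_x$ if $h_p(z)\ge h_p(x)$. The primes covered by $z$ form the *trace* of $z$ on $F_x$.

If $P\mid M_0$, then $\Omega-x$ is not a $P$-circle. So every $p\in F_x$ is covered by some point. The subsets of traces therefore form a down-set on $F_x$. Denote its covering function by $\kappa_x$.

**Lemma 6.** Let $H\subseteq\Omega-x$ have at most $d$ points and lie in no minor circle. Then
$$s\le g_x\prod_{p\in F_x\text{ not covered by }H}p^{e_p}.$$

*Proof.* Enlarging $H$, we may assume $|H|=d$. The ratio $\mu(H+x)/\mu(H)\ge s$ has one factor $p$ for each prime power $p^e$ that divides $\mu(H+x)$ but not $\mu(H)$. For such a power, $H$ lies in a $p^e$-circle omitting $x$. This circle must be $A_{p^e}$.

If $p^e\mid M_0$, then $h_p(x)\ge e>h_p(z)$ for all $z\in H$. So $p$ is not covered.

Otherwise $p^e\nmid\mu(\Omega-z)$ for some $z$. Then $A_{p^e}=\Omega-z$, so $z=x$. These powers contribute at most $g_x$ in total. ∎

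Say that $x$ *owns* a pair of distinct primes of $F_x$ if no other point covers both. Suppose two points both have $p$ and $p'$ in their sets and have the same height at $p$. Then one of them covers both primes for the other. Hence
$$\{p,p'\}\text{ has at most }\min(e_p,e_{p'})\text{ owners.}\tag{4}$$

## 5. Proof of Theorem 1(a)

Put $L=\log d$. Asymptotic notation refers to $d\to\infty$, uniformly in all other data. Theorem 1(a) follows from (1), (F2) and the next proposition.

**Proposition 7.** Let $d$ be large and $n\le N+d/L$. If a code with optimal repair has $M<G_s(n)$, then $M_0\ge G_s(N)$.

Assume these hypotheses for the rest of the section. Call $p\in\mathcal P$ *simple* if $e_p=1$, and *multiple* otherwise. Call it *weak* if $p^{e_p}<s$. Put $\lambda=\lceil3L\rceil$ and
$$R=\{x:g_x<s\},\qquad r=|R|,\qquad t=n-r,\qquad m=|\mathcal P|,\qquad v=n-m,$$
$$\bar u=\sum_{p\in\mathcal P}(e_p-1),\qquad u=\sum_{p\in\mathcal P}(\min(e_p,\lambda)-1).$$
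There are at most $u$ multiple primes. By (F3),
$$M_0\,G_s(t)\le M<G_s(n),\tag{5}$$
so $r\ge1$.

### Step 1. First estimates

This step adapts the approach of Li [2].

There are at most $n^3\log_2M\le d^9$ circles. For any $x$, a minor circle contains at most $2/3$ of $\Omega-x$. So $\lceil30L\rceil$ independent random points of $\Omega-x$ lie in no common minor circle with positive probability. Adding such points to a cover of $F_x$ and applying Lemma 6, we get
$$\kappa_x(F_x)\ge d_-:=d-\lceil30L\rceil\qquad(x\in R).$$

For $x\in R$, apply Lemma 5 to $F_x$. Take $h=d_x:=\min(\kappa_x(F_x),d+1)$, and let the list consist of the traces of the points of $R-x$. Call the resulting objects $a_x,D_x,\sigma_x,Q_x$. Thus $a_x(p)=\#\{z\in R:h_p(z)\ge h_p(x)\}$. Put $\Sigma=\sum_{x\in R}\sigma_x$ and
$$T=\sum_{x\in R}\sum_{p\in F_x}\frac1{a_x(p)}=\sum_{x\in R}\frac{d_x^2}{r-1+d_x}+\Sigma.\tag{6}$$

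For a fixed prime $p$, the points of any one height contribute at most $1$ to $T$. Ordering the points by decreasing height also bounds the contribution of $p$ by $\sum_{i\le r}1/i\le\lambda$. Hence
$$m+u\ge T\ge\frac{rd_-^2}{r-1+d_-}\ge d_-.\tag{7}$$

A product of $b$ primes, none repeated more than $\lambda$ times, is at least $b!/\lambda^b\ge(b/(3\lambda))^b$. With (5) and (F4), this gives
$$(m+u)\log\frac{m+u}{3\lambda}\le\log M_0\le(2+o(1))rL.$$
Since $m+u\ge d_-$, we first get $m+u\le(2+o(1))r$. By (7), this forces $r\ge d^2/3$, and then $m+u\ge(1-o(1))d^2$. Using the last display again, we conclude that
$$r\sim n\sim d^2.$$
In particular, $\log p_n$ and $\log p_N$ both equal $2L+\log L+O(1)$.

Let $\hat p$ be the least power of $p$ that is at least $s$. Then $\hat p=p$ for $p\ge s$, while $\hat p/p<s$ and $\hat p<s^2$ for $p<s$. So for $b\in\{n,N\}$, we have $\hat p\le p_b$ exactly when $p\le p_b$. Since $G_s(b)\le\hat p_1\cdots\hat p_b$, it follows that
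$$\prod_{p\in\mathcal P}\hat p\ge G_s(b)\,p_b^{\,m-b}\qquad(b\in\{n,N\}).\tag{8}$$

Now $\prod_p\hat p/p\le s^{\pi(s)}=\exp O(d)$. So (5) and (8) give
$$\log G_s(t)+\sum_{p\in\mathcal P}(e_p-1)\log p\le v\log p_n+O(d).\tag{9}$$
Put $B=d+\max(v,0)$. Then (9) implies
$$v\ge-O(d/L),\qquad\bar u=O(BL),\qquad u\log\frac u{3\lambda}\le v\log p_n+O(d).\tag{10}$$

### Step 2. A power saving

Let $Z$ be the number of $x\in R$ with $\kappa_x(F_x)\le d$. We have
$$\frac{r(d+1)^2}{r+d}=N-\frac{d(N-r)}{r+d}.$$
So (6) gives
$$\Sigma\le T-N+\frac{d(N-r)}{r+d}+O(ZL/d).\tag{11}$$
In particular, $v+\Sigma\le T-m+O(dL)$.

Since $D_x\sim d$, both $a_x(y)$ and $a_x(y)-1$ lie in $[0.98d,1.02d]$ for $y\in Q_x$. A given prime therefore belongs to at most $1.02d$ of the sets $Q_x$, as one sees by taking the $x$ of least height. The corresponding terms contribute at most $1.05$ to $T$, and at most $1$ if the prime is simple. All terms with $p\notin Q_x$ together contribute at most $C\Sigma$. Hence
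$$T-m\le u\qquad\text{and}\qquad T-m\le u/2+C\Sigma.$$

Adding $C$ times the first bound to the second gives
$$v\le(1-\gamma)u+O(dL),\qquad\gamma=\frac1{2C+2}.$$
If $u\ge d^{2-\gamma}$, the last inequality of (10) would give $2-\gamma\le2(1-\gamma)+o(1)$, which is false. So $u<d^{2-\gamma}$, and
$$B=O(d^{2-\gamma}),\qquad\Sigma=O(BL).\tag{12}$$

### Step 3. Removing the loss from minor circles

Let $\mathcal W$ consist of the multiple primes and the primes lying in more than $2d$ of the sets $F_x$ with $x\in R$. A simple prime of $\mathcal W$ lies in no $Q_x$ and contributes exactly $1$ to $T$. Hence
$$|\mathcal W|\le u+C\Sigma.\tag{13}$$

Call $x\in R$ *tight* if $C\sigma_x\le10^{-3}$. For tight $x$, Lemma 5 gives
$$0.98d\le|Q_x|\le d+1,\qquad|F_x\setminus(Q_x\cup\mathcal W)|\le0.002d.$$

For tight $x$, call $p\in F_x\setminus Q_x$ *easy* if, for at least $d/2$ primes $y\in Q_x$, at least $L^2$ points of $R-x$ cover both $p$ and $y$. Otherwise call $p$ *hard* for $x$.

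Fix $p$, $y$ and a positive value of $h_y(x)$. At most $L^2+1$ points $x\in R$ with this value and with $p\in F_x$ have fewer than $L^2$ points of $R-x$ covering both primes. Indeed, for the one with least $h_p(x)$, all the others cover both primes. So a given prime is hard for at most
$$\frac{(L^2+1)(m+\bar u)}{0.48d}=O(dL^2)$$
tight points.

Call $x\in R$ *good* if it is tight, $g_x=1$, and at most $0.001d$ primes of $\mathcal W$ are hard for it. Let $X$ be the set of the other points of $R$. By (F3), at most $\pi(s-1)$ points of $R$ have $g_x>1$. Therefore
$$|X|\le10^3C\Sigma+\pi(s-1)+O(|\mathcal W|L^2),\tag{14}$$
and the last term can be omitted if $|\mathcal W|\le0.001d$. In particular, $|X|=O(BL^3)$.

For good $x$, let $F'_x$ consist of $Q_x$ and the primes that are hard for $x$. Then $|F'_x\setminus Q_x|\le0.003d$.

**Lemma 8.** Let $x$ be good, and let $W$ be obtained from $F'_x$ by deleting at most one weak prime. Then $\kappa_x(W)\ge d+1$. In particular, $Z\le|X|$.

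*Proof.* Suppose a set $H$ of at most $d$ points covers $W$. Choose $H_1\subseteq H$ covering $W\setminus Q_x$, with $|H_1|\le0.003d$. Let $Q'$ be the part of $W\cap Q_x$ not covered by $H_1$. Each point covers at most one prime of $Q_x$, so
$$|H_1|+|Q'|\le d,\qquad|Q_x\setminus Q'|\le0.003d+1.$$

For $y\in Q'$, let $R_y$ be the set of points of $R-x$ covering $y$. These sets are disjoint, and their sizes lie in $[0.98d,1.02d]$. Choose $z_y\in R_y$ uniformly and independently, and put $H'=H_1\cup\{z_y:y\in Q'\}$. Then $|H'|\le d$ and $H'$ covers $W$.

An easy prime stays uncovered with probability at most
$$\Bigl(1-\frac{L^2}{1.02d}\Bigr)^{0.49d}\le\exp(-0.4L^2).$$
By the AM–GM inequality, a minor circle $A$ contains every $z_y$ with probability at most
$$\Bigl(\frac{|A|}{0.98d\,|Q'|}\Bigr)^{|Q'|}\le0.6^{\,0.97d}.$$

There are $O(d^2)$ primes and at most $d^9$ circles. So some choice of $H'$ lies in no minor circle and covers all of $F_x$ except at most one weak prime. Since $g_x=1$, this contradicts Lemma 6. ∎

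Give each weak prime weight $1/2$ and every other prime weight $1$. Write $\operatorname{wt}$ for total weight. Let $f_x$ be the number of unordered pairs of weak primes owned by $x$.

**Lemma 9.** For every good $x$ there are sets $I_x\subseteq U_x\subseteq F_x$, with $|I_x|\le d+2$, such that the following hold for $J_x=\max(0,d+1-|I_x|)$.

(i) The point $x$ owns every pair in $U_x$ that meets $I_x$.

(ii) We have $|U_x|\ge d+1+J_x/2$ and $J_x\le0.006d$. The point $x$ owns at least $d(d+1)+dJ_x/2$ ordered pairs.

(iii) $\operatorname{wt}(U_x)\ge d+1-f_x$.

*Proof.* Adjoin a new element $*$ to $F'_x$. Add the members $\{*\}$ and $\{*,p\}$ for each weak $p\in F'_x$. By Lemma 8, the covering number is now at least $d+2$. Take a critical subset $U^*$ with covering number $d+2$. Put $U_x=U^*\setminus\{*\}$, and let $I_x$ be the set of primes that are isolated in the graph on $U^*$. Then (i) holds and $|I_x|\le d+2$.

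Let the components of $U^*$ have covering numbers $\kappa_i$. By Stehlík's theorem, a component containing $*$ has at least $2(\kappa_i-1)$ primes. Any other component that is not a singleton has $\kappa_i\ge2$, and so has at least $2\kappa_i-1\ge\frac32\kappa_i$ primes. Hence $|U_x\setminus I_x|\ge\frac32J_x$.

This gives the lower bound on $|U_x|$. The bound on $J_x$ follows from $|U_x|\le d+1+0.003d$. The number of owned ordered pairs is at least
$$|I_x|(|I_x|-1)+3|I_x|J_x\ge d(d+1)+J_x(|I_x|-J_x+1),$$
which proves (ii).

For (iii), suppose first that $*\in U^*$. Every weak prime of $U_x$ lies in the component of $*$, whose primes have weight at least $\kappa_i-1$. Every other component has weight at least $\kappa_i$. So $\operatorname{wt}(U_x)\ge d+1$.

Now suppose $*\notin U^*$, and let $b$ components consist entirely of weak primes. Each of these has weight at least $\kappa_i-\frac12$, and every other component has weight at least $\kappa_i$. Pairs from different components are owned, so $f_x\ge\binom b2$. Thus $\operatorname{wt}(U_x)\ge d+2-b/2\ge d+1-f_x$. ∎

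### Step 4. Counting pairs

We first show that the points of $X$ also use up almost $d(d+1)$ ordered pairs each, on average. Put $E=|X|+\bar u$ and $J=\sum_{x\text{ good}}J_x$. Note that $E=O(BL^3)=o(d^2)$.

For $x\in X$, let $b_x$ be the smaller of $d$ and the covering number of the set of multiple primes in $F_x$. Apply the inequality $\sigma\ge0$ of Lemma 5 to these primes, using the traces of $X-x$. Sum over $x\in X$. As in Step 1, each prime contributes at most $e_p$, so
$$\sum_{x\in X}\frac{b_x^2}{|X|+d}\le\sum_{p\text{ multiple}}e_p\le2\bar u.$$
By Cauchy–Schwarz, $\sum_{x\in X}b_x=O(E\sqrt{E+d})$.

The simple primes of $F_x$ have covering number at least $d_--b_x$. Apply Lemma 5(b) to them, again using the traces of $X-x$. Then $a(y,y')$ is the number of $z\in X$ with $y,y'\in F_z$, and
$$\sum_{y\ne y'}\frac1{a(y,y')}\ge d_-(d_--1)-2db_x-|X|.$$
This is trivial if $b_x\ge d_-$.

Summing over $x\in X$, we find that at least
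$$|X|\,d(d+1)-O\bigl(dE\sqrt{E+d}\bigr)$$
ordered pairs of simple primes lie in some $F_x$ with $x\in X$. No good point owns such a pair.

By (4), the number of these pairs plus the number of ordered pairs owned by good points, counted once for each owner, is at most
$$\sum_{p\ne p'}\min(e_p,e_{p'})\le m(m-1)+\bar u^2.$$
Use Lemma 9(ii) and divide by $d(d+1)=N-1$. This gives
$$r+\frac J{2d+2}\le N+2(m-N)+\frac{(m-N)(m-N+1)}{d(d+1)}+O\Bigl(\frac{E\sqrt{E+d}}d\Bigr).\tag{15}$$

Put $\beta=\max(N-n,0)=o(d^2)$. By (10) and (12), the last two terms of (15) total at most $o(\beta)+O(Bd^{-\gamma/3})$. Substitute $r=n-t$ and $m=n-v$, and use $N-n\ge\beta-d/L$. We obtain
$$2v+\frac\beta2+\frac J{2d+2}\le t+O(B/L).\tag{16}$$

Hence $B=O(t+d)$, and (9) gives
$$\log p_t^\#\le t\bigl(L+\tfrac12\log L+O(1)\bigr)+O(d).$$
If $t\ge d/\sqrt{\log L}$, the left side is at least $t(L+(1-o(1))\log L)$, a contradiction. So $t=o(d)$.

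Now (16) and (10) give
$$n,\ r,\ m=N+o(d),\qquad u=o(d),\qquad J=o(d^2).$$
Also $Z\le|X|=O(dL^3)$. So (11), with $T\le m+u$, gives $\Sigma=o(d)$. Then (13) gives $|\mathcal W|=o(d)$, and (14) improves to
$$|X|\le10^3C\Sigma+\pi(s-1)=o(d).\tag{17}$$

### Step 5. A full pencil

For $y\in\mathcal P$, the *pencil* $\Pi_y$ is the set of good $x$ with $y\in I_x$. By Step 4,
$$\sum_y|\Pi_y|\ge(r-|X|)(d+1)-J=m(d+1)-o(d^2).$$

Each $x\in\Pi_y$ owns at least $d$ unordered pairs containing $y$. If $y$ is simple, (4) gives $|\Pi_y|\le(m-1)/d<d+2$. If $y$ is multiple, it gives $|\Pi_y|\le(m+\bar u)/d=O(d)$. Only $o(d)$ primes are multiple or weak.

Consequently, all but $o(d^2)$ primes $y\in\mathcal P$ are simple, are not weak, and satisfy $|\Pi_y|=d+1$. Call these primes *full*.

Let $w$ be the number of weak primes. For full $y$, the sets $U_x-y$ with $x\in\Pi_y$ are pairwise disjoint, by Lemma 9(i) and (4). So Lemma 9(iii) gives
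$$m-\frac w2=\operatorname{wt}(\mathcal P)\ge1+\sum_{x\in\Pi_y}(d-f_x)=N-\sum_{x\in\Pi_y}f_x.$$

By (4), $\sum_xf_x\le w\sum_{p\text{ weak}}e_p$. The last sum counts distinct prime powers below $s$, so it is $O(d/L)$. Each point lies in at most $d+2$ pencils. Averaging over the full primes therefore yields
$$m-N\ge\frac w2-O\Bigl(\frac wL\Bigr).\tag{18}$$

Finally, $p^{e_p}\ge\hat p$ if $p$ is not weak, and $p^{e_p}>\hat p/s$ if it is. By (8) and (18),
$$\log\frac{M_0}{G_s(N)}\ge(m-N)\log p_N-w\log s\ge w\bigl(\tfrac12\log L-O(1)\bigr)\ge0.$$
This proves Proposition 7, and with it Theorem 1(a). ∎

## 6. Proof of Theorem 2

Here $s=2$, so there are no weak primes. Whenever Section 5 applies, (18) gives $m\ge N$. Also, (5) gives
$$M\ge2^{\bar u}\,p_m^\#\,p_t^\#.\tag{19}$$

**Part (a).** Let $n=N+j$. If a plane exists, (2) with $b_i=p_i$ gives $\Delta_2(n,d)\le p_N^\#p_j^\#$. It remains to show that $M\le p_N^\#p_j^\#$ forces both equality and the existence of a plane.

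Assume $M\le p_N^\#p_j^\#$. This is less than $G_2(n)$, so Section 5 applies. Put $i=m-N\ge0$ and $\rho=r-N=j-t$. By (19),
$$\rho\ge0,\qquad2^{\bar u}p_N^{\,i}\le p_j^{\,\rho}.$$
We have $p_j=O(d)$ and $\log p_N=2L+\log L+O(1)$. Hence
$$\bar u=O(\rho L),\qquad2i\le(1-1/L)\rho.$$

By (17), $Z\le|X|\le10^3C\Sigma$. Since $r\ge N$, inequality (11) gives $\Sigma\le i+\bar u+\Sigma/2$. Thus $\Sigma\le2(i+\bar u)$, and $E=O(\rho L)=O(d)$. Now (15) gives
$$\rho\le2i+O(\rho L/\sqrt d)\le\bigl(1-1/L+O(L/\sqrt d)\bigr)\rho.$$
So $\rho=0$. It follows that $t=j$, $r=m=N$, $\bar u=\Sigma=0$ and $X=\varnothing$. By (19), $M=p_N^\#p_j^\#$.

For $x\in R$ we have $\sigma_x=0$, so $F_x=Q_x$ is independent. By Lemmas 5 and 8, it has exactly $d+1$ elements. All primes are simple, so independence implies that two sets $F_x$ share at most one prime.

We have $N$ such sets on $N$ primes, and $N\binom{d+1}2=\binom N2$. Every pair of primes therefore lies in exactly one of them. They form a projective plane of order $d$.

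**Part (b).** Let $n=N+1$, and suppose $M<p_{N+1}^\#$. We construct a plane. By (19), $m=N$ and $\bar u=O(L)$.

Since $m=N$, for each full $y$ the sets $U_x-y$ with $x\in\Pi_y$ partition $\mathcal P-y$ into $d+1$ parts of size $d$. By Lemma 9(ii), $U_x=I_x$ for these $x$.

Discard two kinds of good points.

- Those owning a pair of multiple primes. By (4), there are $O(\bar u^2)=O(L^2)$ of them.
- Those for which $I_x$ contains fewer than two full primes. Each such $I_x$ contains at least $d/2$ simple primes that are not full, and two sets $I_x$ share at most one simple prime. So any $b\le d/2$ of them contain at least $bd/4$ non-full primes in total. There are $o(d^2)$ non-full primes, so there are $o(d)$ such points.

At least $N-o(d)$ good points remain. For a remaining $x'$, the set $U_{x'}=I_{x'}$ has size $d+1$ and contains at most one multiple prime. By (4), it meets every other $I_x$ in at most one prime.

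Given another remaining $x$, choose a full $y\in U_x\setminus U_{x'}$. The $d+1$ primes of $U_{x'}$ lie in different parts of the partition at $y$. Hence $|U_x\cap U_{x'}|=1$.

We thus have $N-\eta$ lines of size $d+1$ on $N$ points, any two meeting exactly once, with $0\le\eta\le d$. Such a system extends to a projective plane by the following classical argument.

Suppose $\eta>0$, and let the point $y$ lie on $d+1-\eta_y$ lines. Then $\sum_y\eta_y=\eta(d+1)$, and the $\eta_y$ sum to $\eta$ along each line. Summing over all lines gives $\sum_y\eta_y^2=\eta(d+\eta)$. Hence
$$\sum_y\eta_y(2-\eta_y)=\eta(d+2-\eta)>0,$$
so some $\eta_y$ equals $1$. This $y$, together with the $d$ points not joined to it, forms a new line meeting every old line exactly once. Repeating until $\eta=0$ gives a plane.

So if no plane exists, then $M\ge p_{N+1}^\#$, and (1) gives equality. ∎

## 7. Proof of Theorem 3

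**Lower bound.** Take a code with optimal repair. We claim that two distinct $P$-circles $A,A'$, each with at least $d$ points, are disjoint.

Suppose $x\in A\cap A'$. Since $d\ge6$, some $d$-set $H\subseteq\Omega-x$ contains three points of each circle. Send three points of $H$ to $0,1,\infty$ by a Möbius map. Then $H\subseteq\mathbb P^1(K)$, where $K=\mathbb F_{q^{\mu(H)}}$. By [1, Lemma 3] and (F2),
$$[K(x):K]=\mu(H+x)/\mu(H)\ge3.$$

Let $M'$ be the largest divisor of $M$ not divisible by $P$, and let $\varphi(z)=z^{q^{M'}}$. A set $Y\subseteq\Omega$ has $P\nmid\mu(Y)$ exactly when $\varphi$ fixes its cross-ratios. Equivalently, $\varphi$ agrees on $Y$ with a Möbius map.

So $\varphi$ agrees with Möbius maps $\psi$ on $A$ and $\psi'$ on $A'$, and $\psi\ne\psi'$ by maximality. Both maps are defined over $K$, since each sends three points of $\mathbb P^1(K)$ into $\mathbb P^1(K)$. But $x$ is a fixed point of the nonidentity map $\psi^{-1}\psi'$, so $[K(x):K]\le2$. This contradiction proves the claim.

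For each prime power $P\mid M$, partition $\Omega$ into the $P$-circles of size at least $d$ and the remaining singletons. If $P\mid P'$, the partition for $P$ refines the one for $P'$. We can therefore define $\delta(x,z)\mid M$ by requiring that $P\mid\delta(x,z)$ exactly when the partition for $P$ separates $x$ and $z$.

This is a divisibility ultrametric, and $\delta(Y)=\mu(Y)$ whenever $|Y|\ge d$. By (F2), $\ell\ge sM\ge s\Gamma_s(n,d)$.

**Upper bound.** Let $q\ge n$, and let $\delta$ attain $\Gamma=\Gamma_s(n,d)$. For each prime power $P\mid\Gamma$, the relation $P\nmid\delta(i,j)$ is an equivalence relation on $[n]$. Label its classes by distinct elements of $\mathbb F_q$, and let $c_P(i)$ be the label of $i$. Choose $\theta_P$ of degree $P$ over $\mathbb F_q$, and put
$$\alpha_i=\sum_Pc_P(i)\,\theta_P\in\mathbb F_{q^\Gamma}.$$

In $\alpha_i-\alpha_j$, the terms belonging to one prime $p$ sum to an element whose degree is the $p$-part of $\delta(i,j)$. A sum of elements of pairwise coprime degrees over a finite field has degree equal to the product. So $\alpha_i-\alpha_j$ has degree $\delta(i,j)$. The constraint defining $\Gamma$ forces $\delta(i,j)>1$ for $i\ne j$, so the points are distinct.

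Given $i$ and a helper set $H$, translate all the points so that one helper is at $0$. This does not change the code. The helpers now generate a field of degree $\delta(H)$, and the failed point has degree $\delta(H+i)/\delta(H)\ge s$ over it. By (F5), the code over $\mathbb F_{q^{s\Gamma}}$ has optimal repair. ∎
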